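\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fL}{\texttt{L}}
\newcommand{\fQ}{\texttt{Q}}
\newcommand{\fMax}{\texttt{Max}}
\newcommand{\fMin}{\texttt{Min}}

\begin{document}

\title{A Short Analysis of Generalized Newton's Method\\
for Greatest Fixed Points, and Reachability for\\
Branching Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Etessami, Stewart and Yannakakis proved that the {\em greatest fixed point} of a
system of probabilistic max (or min) polynomial equations can be approximated
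within $\epsilon$ in time polynomial in the size of the system and in
$\log(1/\epsilon)$. As a consequence, so can the optimal {\em reachability}
probabilities of a {\em Branching Markov Decision Process}. We give a short proof
of this theorem, with a slightly better iteration bound. It treats max and min
together, and assumes only Tarski's theorem and P-time linear programming.

The algorithm is unchanged. We bound each Newton iterate by exhibiting one
solution of the linearized inequalities, namely a scalar multiple of the vector
of reachability values. This replaces all arguments about policies, matrix
inverses and spectral radii. In the same elementary way we also recover the
P-time algorithms for $\epsilon$-optimal strategies and for the qualitative
problems, and the TFNP bound for two-player games.
\end{abstract}

\section{Introduction}

A {\em multi-type branching process} describes a population whose members
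reproduce independently, each according to a distribution determined by its type.
In a {\em Branching Markov Decision Process} (BMDP) a controller selects that
distribution from a finite list, separately for each member. In a {\em Branching
Simple Stochastic Game} (BSSG) the types are divided between two opposing
controllers. The {\em reachability} problem asks for the optimal probability that
an object of a designated target type is ever born.

The optimal probabilities of avoiding the target form the greatest fixed point
(GFP), $g^*$, of a system $x=P(x)$ of Bellman equations. For a BMDP this is a max
or a min {\em probabilistic polynomial system} (maxPPS or minPPS). The main theorem
of Etessami, Stewart and Yannakakis \cite[Theorems 6.3 and 7.1]{gfp} says that for
both kinds of system $g^*$ can be approximated to $d$ bits in time polynomial in
$d$ and in the encoding size $|P|$. Their algorithm removes the variables with
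$g^*_i=1$ and then runs {\em Generalized Newton's Method} (GNM), which solves one
linear program per iteration.

The algorithm is simple, but its analysis is long. For maxPPSs, \cite{gfp} shows
that the fixed point is unique after preprocessing, and then invokes the main
theorem of \cite{lfp} on least fixed points. For minPPSs it develops a theory of
``linear degenerate free'' policies. One policy improvement argument finds such a
policy whose least fixed point is $g^*$, and a second identifies each GNM step with
the ordinary Newton step of some such policy. Perron--Frobenius theory shows that
the required matrix inverses exist and are non-negative. The convergence estimates
are then imported from \cite{bp,lfp}.

In this paper we prove the theorem directly (Theorem \ref{thm:main}). Put
$r=\vone-g^*$. This is the least fixed point of the map $R(y)=\vone-P(\vone-y)$,
and in these coordinates GNM approaches $r$ from above. Let $R^y$ be the
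linearization of $R$ at a point $y$ with $r\le y\le(1+\lambda)r$. The proof rests
on two facts, each of which takes a few lines to check:
\begin{itemize}
\item every $b\ge\vzero$ with $R^y(b)\le b$ satisfies $b\ge r$;
\item the vector $b=(1+\lambda/2)r$ satisfies $R^y(b)\le b$.
\end{itemize}
They place the optimum of the linear program between $r$ and $(1+\lambda/2)r$, so
every iteration halves $\lambda$. We can start with $\lambda=2^{|P|}$, because a
positive reachability value is at least the probability of one simple path to the
target. Thus $d+2+|P|$ iterations suffice, where \cite{gfp} has $d+2+4|P|$.

The companion results of \cite{gfp} can also be proved by writing down vectors that
satisfy suitable inequalities. We include these proofs, which cover
$\epsilon$-optimal strategies, the problems of deciding whether the value is $0$ or
$1$, and the approximation of BSSG values in TFNP. The approximation theorem does
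not depend on the later sections that contain them.

\medskip
{\bf Related work:}
The results reproved here are due to \cite{gfp}, as are the preprocessing step,
the idea of mixing or switching between two policies, and the queen-and-workers
strategy of Section \ref{sec:one}. GNM was introduced in \cite{lfp}; related
methods appear in \cite{EGKS}. Measuring the error against $\vone-g^*$ and showing
that it halves follows \cite{bp,lfp,gfp}. Our contribution is the way this halving
is proved. We know of no earlier proof of the approximation theorem other than that
of \cite{gfp}; the sequel \cite{conc} treats qualitative problems for concurrent
branching games.

Several of our devices are classical. Monotone convergence of Newton's method under
order-convexity is treated in \cite{OR}, and comparison with scalar multiples of a
positive vector is a standard tool for concave operators \cite{Kras}. Bounding game
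values by vectors that strictly improve under the one-step operator goes back to
Everett \cite{Everett}; see \cite{WK} for certificates for polynomial systems.
Lemma \ref{lem:exit} is a form of the usual end-component argument
(cf.\ \cite{CY}), and the algorithm of Section \ref{sec:one} follows the pattern of
almost-sure analysis for finite games \cite{dAHK}. Recently Asadi, Chatterjee,
Ibsen-Jensen and Totzke \cite{ACIT}, extending a search procedure of OpenAI, have
approximated the values of finite concurrent games in P-time. We make no use of
that much heavier machinery.

\medskip
{\bf Organization of the paper:}
Section \ref{sec:defs} fixes notation and describes GNM. Section \ref{sec:values}
relates the equations to the games. Section \ref{sec:zero} handles the
preprocessing, and Section \ref{sec:main} proves the approximation theorem.
Sections \ref{sec:strategies}, \ref{sec:one} and \ref{sec:tfnp} treat
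$\epsilon$-optimal strategies, reachability value $1$, and the TFNP bound,
respectively.

\section{Definitions and Background}
\label{sec:defs}

Inequalities (strict or not), minima and maxima of vectors are taken
coordinatewise, and $x^\alpha$ stands for $\prod_i x_i^{\alpha_i}$.

A {\bf BSSG} has types $1,\ldots,n$ and a further {\em target} type. Each type $i$
is owned by one of two players, Max and Min, and has a finite non-empty set of
actions. An action is a finite list of {\em rules} $(p,\alpha)$, where $\alpha$ is
a multiset of types and the rational probabilities $p$ sum to $1$. In each
generation the owners choose an action for every object present. Each object then
independently draws a rule of its action and is replaced by the multiset of that
rule. Max wants the target to appear, and Min wants to prevent this. Strategies may
use the whole history and may randomize. A {\bf policy}, or static strategy, uses
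one fixed distribution on actions for each type. A {\bf BMDP} is a BSSG in which one
player owns all types. We start from a single object. This loses nothing, since any
initial population can be made the offspring of a new start type.

\begin{definition}
A polynomial is {\bf probabilistic} if its coefficients are non-negative rationals
with sum at most $1$. A {\bf max-minPPS} is a system $x=P(x)$ in which each $P_i$ is
the maximum or the minimum of finitely many probabilistic polynomials. It is a
{\bf maxPPS} if only maxima occur, and a {\bf minPPS} if only minima occur. Its
encoding size, with numerators, denominators and exponents in binary, is $|P|$.
\end{definition}

For an action $a$ of type $i$, let $q_{i,a}(x)=\sum p\,x^\alpha$, summed over the
rules of $a$ that do not produce the target. The {\bf Bellman system} of the game
has $P_i=\min_a q_{i,a}$ if Max owns $i$, and $P_i=\max_a q_{i,a}$ if Min does.
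Every max-minPPS arises in this way: give any missing probability to a rule that
produces the target.

A system is in {\bf simple normal form} (SNF) if each $P_i$ is affine, or is the
product, maximum or minimum of two variables. As in \cite{rmc,gfp}, we can reach
SNF in P-time by naming subexpressions. Introduce a variable for each polynomial and
each monomial, split maxima, minima and products into binary ones, and obtain
powers by repeated squaring. The new variables are monotone functions of the old
ones, defined without cycles, so the fixed points of the two systems are in
order-preserving bijection. A maxPPS stays a maxPPS, and a minPPS a minPPS. From
now on all systems are in SNF.

We work throughout with the {\bf complementary system} $R(y)=\vone-P(\vone-y)$.
Each variable $i$ has one of four forms:
\begin{itemize}
\item \fL: $R_i(y)=c_i+\sum_j a_{ij}y_j$, where $c_i,a_{ij}\ge0$ and
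$c_i+\sum_j a_{ij}\le1$ (here $c_i=1-P_i(\vone)$);
\item \fQ: $R_i(y)=y_j+y_k-y_jy_k$;
\item \fMax: $R_i(y)=\max(y_j,y_k)$;
\item \fMin: $R_i(y)=\min(y_j,y_k)$.
\end{itemize}
The variables that occur in $R_i$ are the {\em successors} of $i$. Note that a
minPPS has no \fMin{} variables, and a maxPPS has no \fMax{} variables.

A vector $u$ is a {\bf supersolution} of a map $F$ if $F(u)\le u$. Both $P$ and $R$
are monotone maps of $[0,1]^n$ into itself. By Tarski's theorem \cite{Tarski}, $R$
has a least fixed point $r$, and
\begin{equation}\label{eq:tarski}
r\le u\qquad\text{for every supersolution $u\in[0,1]^n$ of $R$.}
\end{equation}
The GFP of $P$ is $g^*=\vone-r$.

\subsection{Generalized Newton's Method}

For $y\in[0,1]^n$, the {\bf linearization} $R^y:\real^n\to\real^n$ agrees with $R$
except at variables of form \fQ, where
\begin{equation}\label{eq:lin}
R^y_i(b)\;=\;y_jy_k+(1-y_k)b_j+(1-y_j)b_k\;=\;R_i(b)+(y_j-b_j)(y_k-b_k).
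\end{equation}
The first expression shows that $R^y$ is monotone on $\real^n$. The second shows
that $R(b)\le R^y(b)$ whenever $b\le y$.

\begin{definition}
The {\bf Newton step} $N(y)$ is the optimal solution $b\in\real^n$, if there is
exactly one, of the following program:
\[
\begin{array}{lll}
\text{for a minPPS:}&\text{minimize }\sum_i b_i&\text{subject to }R^y(b)\le b;\\[3pt]
\text{for a maxPPS:}&\text{maximize }\sum_i b_i&\text{subject to }R^y(b)\ge b.
\end{array}
\]
{\bf GNM with rounding parameter $h$} starts at $y^{(0)}=\vone$ and sets
$y^{(m+1)}=\min(\vone,\lceil N(y^{(m)})\rceil_h)$, where $\lceil\cdot\rceil_h$ rounds
each coordinate up to a multiple of $2^{-h}$.
\end{definition}

Both programs are linear programs, since a constraint $\max(b_j,b_k)\le b_i$ or
$\min(b_j,b_k)\ge b_i$ is a pair of linear inequalities. The vectors
$x^{(m)}=\vone-y^{(m)}$ are exactly the rounded iterates of \cite{gfp}.

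\section{Fixed points give the reachability values}
\label{sec:values}

We include the short proof of the following result of \cite{gfp}.

\begin{theorem}\label{thm:values}
Starting from type $i$, a BSSG has reachability value $r_i=1-g^*_i$, where $g^*$ is
the GFP of its Bellman system. Min has an optimal deterministic policy.
\end{theorem}

\begin{proof}
Let $X_m$ be the population in generation $m$. For $x\in[0,1]^n$, let $\Phi_m(x)$ be
$0$ if the target has appeared by generation $m$, and $x^{X_m}$ otherwise. Condition
on a history without the target up to generation $m$, and on the actions then
chosen. By independence, the expectation of $\Phi_{m+1}(x)$ is the product of the
numbers $q_{i,a}(x)$ over the objects present. So if Max chooses actions minimizing
$q_{i,a}(x)$, then whatever Min does,
\[
\E\,\Phi_{m+1}(x)\le\E\,\Phi_m(P(x)).
\]
If Min chooses actions maximizing $q_{i,a}(x)$, the reverse inequality holds
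whatever Max does.

Let $P^K$ be the $K$-fold iterate of $P$, and let Max play as above with
$x=P^{K-m-1}(\vone)$ in each generation $m<K$. The probability $\E\,\Phi_K(\vone)$ of
avoiding the target up to generation $K$ is then at most $P^K(\vone)_i$. The vectors
$P^K(\vone)$ decrease to a fixed point and dominate all fixed points, so their limit
is $g^*$. Conversely, if Min always plays with $x=g^*$, then
$\E\,\Phi_m(\vone)\ge\E\,\Phi_m(g^*)\ge g^*_i$ for all $m$.
\end{proof}

Fixing a policy $\sigma$ for one player replaces that player's maxima or minima by
averages, which have form \fL. Call the resulting system $R_\sigma$ and its least
fixed point $r_\sigma$. By Theorem \ref{thm:values}, $r_\sigma$ is what $\sigma$
guarantees. We call $\sigma$ {\bf $\epsilon$-optimal} if
$\|r_\sigma-r\|_\infty\le\epsilon$.

\section{P-time detection of $g^*_i=1$, and a gap bound}
\label{sec:zero}

Let $D_i$ be the product of the denominators of the coefficients of $P_i$, with
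$D_i=1$ unless $i$ has form \fL. Every non-zero $c_i$ or $a_{ij}$ is at least
$1/D_i$. Put
\[
\rho=\prod_i 1/D_i\;\ge\;2^{-|P|}.
\]

\begin{proposition}\label{prop:zero}
In a max-minPPS every variable has $r_i=0$ or $r_i\ge\rho$, and we can tell which in
P-time. We can also find a deterministic policy for Min that guarantees $0$ in the
first case, and a deterministic policy $\tau$ for Max that guarantees $\rho$ in the
second.
\end{proposition}

\begin{proof}
Build a list by appending, as long as possible, a new variable $i$ that
\begin{itemize}
\item has form \fL{} and $c_i>0$; or
\item has form \fL, \fQ{} or \fMax{} and has a listed successor; or
\item has form \fMin{} and has both successors listed.
\end{itemize}
The indicator vector of the final list is a supersolution of $R$, so $r_i=0$ for
every unlisted $i$. For a listed $i$, the equation $r_i=R_i(r)$ gives either
$r_i\ge1/D_i$, or $r_i\ge r_j/D_i$ for some earlier $j$. By induction $r_i$ is at least
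the product of the numbers $1/D_l$ over the list up to and including $i$. Hence
$r_i\ge\rho$.

The same argument applies after we fix Min's policy to choose unlisted successors
at unlisted variables, or fix $\tau$ to choose earlier successors at listed ones.
\end{proof}

Delete the variables with $r_i=0$ and substitute $0$ for them in $R$. The result is
again in SNF, and has size polynomial in $|P|$. Its least fixed point is the
remaining part of $r$: that part is a fixed point, and a smaller one, padded with
zeros, would contradict \eqref{eq:tarski}. Policies extend to the deleted variables,
and to variables that lost a successor, as in Proposition \ref{prop:zero}. So we may
assume from now on that
\begin{equation}\label{eq:positive}
r\;\ge\;\rho\vone\;>\;\vzero .
\end{equation}

\section{Approximating the GFP of a maxPPS or minPPS in P-time}
\label{sec:main}

We now come to the main theorem.

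\begin{theorem}\label{thm:main}
Given a maxPPS or minPPS, $x=P(x)$, and an integer $d\ge1$, we can compute a
rational vector $v\le g^*$ with $\|g^*-v\|_\infty\le2^{-d}$, in time polynomial in
$|P|$ and $d$. Hence the supremum and infimum reachability probabilities of a BMDP
can be approximated within $2^{-d}$ in time polynomial in its size and $d$.

More precisely, let $P$ be in SNF with $g^*<\vone$, and let $h\ge d+2+|P|$. Then
every iterate of GNM with rounding parameter $h$ is defined, and we can take
$v=x^{(h)}$.
\end{theorem}

The first lemma bounds the supersolutions of $R^y$ from below, and the second
supplies one that is close to $r$.

\begin{lemma}\label{lem:below}
Let $r\le y\le\vone$.
\begin{enumerate}
\item[(i)] If $b\ge\vzero$ is a supersolution of $R^y$, and $u$ is a supersolution
of $R$ with $\vzero\le u\le y$, then $\min(u,b)$ is a supersolution of $R$. In
particular, $b\ge r$.
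\item[(ii)] If a line segment consists of supersolutions of $R^y$ and has a
non-negative endpoint, then all its points are $\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w=\min(u,b)$. Then $R(w)\le R(u)\le u$. Since $w\le y$, also
$R(w)\le R^y(w)\le R^y(b)\le b$. So $R(w)\le w$. Taking $u=r$, we get
$r\le w\le b$ from \eqref{eq:tarski}.

(ii) If the segment left the non-negative orthant, it would contain a non-negative
point with a zero coordinate. This is impossible by (i), as $r>\vzero$. So (i)
applies to all its points.
\end{proof}

\begin{lemma}\label{lem:above}
Let $\lambda>0$, $y\le\vone$ and $r\le y\le(1+\lambda)r$. Then
$u=(1+\frac\lambda2)r$ is a supersolution of $R^y$.
\end{lemma}

\begin{proof}
Each coordinate of $R^y$ is affine or positively homogeneous, so
\[
R^y(u)-u=\Bigl(1+\frac\lambda2\Bigr)\bigl(R^y(r)-r\bigr)-\frac\lambda2\,R^y(\vzero).
\]
Unless $i$ has form \fQ, we have $R^y_i(r)=r_i$ and $R^y_i(\vzero)\ge0$, as required.
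For form \fQ, use \eqref{eq:lin} and $\vzero\le y-r\le\frac{\lambda}{1+\lambda}y$ to get
\[
R^y_i(u)-u_i=\Bigl(1+\frac\lambda2\Bigr)(y_j-r_j)(y_k-r_k)-\frac\lambda2\,y_jy_k
\;\le\;\frac\lambda2\,y_jy_k\Bigl(\frac{\lambda^2+2\lambda}{(1+\lambda)^2}-1\Bigr)\;\le\;0.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:step}
For a maxPPS or minPPS, under the hypotheses of Lemma \ref{lem:above}, $N(y)$ is
defined, is a fixed point of $R^y$, and satisfies
$r\le N(y)\le(1+\frac\lambda2)r$.
\end{lemma}

\begin{proof}
Let $u=(1+\frac\lambda2)r$.

{\em MinPPS.} The feasible points are the supersolutions of $R^y$. They form a convex
set, which contains $u$ by Lemma \ref{lem:above}. By Lemma \ref{lem:below}(ii) they
are all $\ge r$, so the linear program has an optimum $N\ge r$. If $b$ is feasible,
then so is $\min(N,b)$, by monotonicity, and optimality forces $N\le b$. Thus $N$ is
the least feasible point. In particular it is unique, and $N\le u$.

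{\em MaxPPS.} Now $r$ is feasible, because $r=R(r)\le R^y(r)$. Let $b$ be any feasible
point. For $t\ge0$ put $w_t=u+t(u-b)$, so that $(1+t)u=w_t+tb$. Every coordinate of
$R^y$ is concave, and therefore
\[
R^y(w_t)+tb\;\le\;R^y(w_t)+tR^y(b)\;\le\;(1+t)R^y(u)\;\le\;(1+t)u\;=\;w_t+tb .
\]
So every $w_t$ is a supersolution. By Lemma \ref{lem:below}(ii), $w_t\ge r$ for all
$t\ge0$, which forces $b\le u$. Hence there is an optimum $N\le u$. If $b$ is feasible,
then so is $\max(N,b)$, and optimality forces $b\le N$. Thus $N$ is the greatest
feasible point. In particular it is unique, and $N\ge r$.

In both cases $R^y(N)$ is feasible by monotonicity. As $N$ is the least
(respectively, greatest) feasible point, $R^y(N)=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Sections \ref{sec:defs}--\ref{sec:zero} we may assume SNF and
\eqref{eq:positive}. We claim that for all $m$,
\[
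r\le y^{(m)}\le(1+\lambda_m)r,\qquad\text{where }\lambda_m=(2^{-m}+2^{1-h})/\rho .
\]
This holds for $m=0$, since $r\le\vone\le r/\rho$. If it holds for $m$, then by
Lemma \ref{lem:step} the next iterate is defined, and
\[
r\;\le\;y^{(m+1)}\;\le\;\Bigl(1+\frac{\lambda_m}2\Bigr)r+2^{-h}\vone
\;\le\;\Bigl(1+\frac{\lambda_m}2+\frac{2^{-h}}\rho\Bigr)r\;=\;(1+\lambda_{m+1})r .
\]
Finally $g^*-x^{(h)}=y^{(h)}-r$, and
$\lambda_h\le3\cdot2^{|P|-h}\le2^{-d}$. For $h=d+2+|P|$ the algorithm solves $h$
linear programs, each of size polynomial in $|P|$ and $h$, and this takes
polynomial time \cite{Khachiyan}.
\end{proof}

\section{Computing $\epsilon$-optimal strategies in P-time}
\label{sec:strategies}

An SNF system is itself the system of a game. An object of form \fL{} produces the
target with probability $c_i$, one child of type $j$ with probability $a_{ij}$, and
otherwise nothing. An object of form \fQ{} has two children. One of form \fMax{} or
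\fMin{} has a single child, chosen by that player. This game subdivides each
reproduction step of the original one, and it suffices to find strategies in it.

Indeed, each strategy we construct is a policy once the types are refined by a
{\em label} from a finite set, passed from parent to children. Such a strategy can be
played in the original game by following the choices and labels through each
subdivided step. With the strategy fixed, the two Bellman systems differ only by
naming subexpressions, so by Theorem \ref{thm:values} the guarantee is the same.
Policies become policies, and deterministic strategies stay deterministic.

\begin{theorem}\label{thm:strategies}
Given a BMDP and $\epsilon=2^{-d}$, we can compute the following in time polynomial
in its size and $d$:
\begin{enumerate}
\item if the controller is Min, a deterministic $\epsilon$-optimal policy;
\item if the controller is Max, a randomized $\epsilon$-optimal policy, and also a
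deterministic, non-static, $\epsilon$-optimal strategy.
\end{enumerate}
\end{theorem}

For Min, all we need is a supersolution near $r$, and GNM has already found one.

\begin{lemma}\label{lem:upper}
For a maxPPS or minPPS we can compute, in time polynomial in $|P|$ and $d$, a
supersolution $u\in[0,1]^n$ of $R$ with $u\le r+2^{-d}\vone$.
\end{lemma}

\begin{proof}
Put $u^{(0)}=\vone$ and $u^{(m+1)}=\min(u^{(m)},N(y^{(m)}))$. Then
$u^{(m)}\le y^{(m)}$ for all $m$. By Lemmas \ref{lem:step} and \ref{lem:below}(i) and
induction, each $u^{(m)}$ is a supersolution of $R$. Take $u=u^{(h)}$.
\end{proof}

For Max we construct a vector near $r$ that $R$ strictly increases. The next three
lemmas allow both \fMax{} and \fMin{} variables. Call $i$ an {\bf anchor} if it has
form \fQ, or has form \fL{} with $c_i>0$. For $t\in[0,1]$ and $y\in[0,1]^n$,
\begin{equation}\label{eq:scale}
R_i(ty)-tR_i(y)=\begin{cases}(1-t)c_i&\text{for form \fL},\\
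t(1-t)y_jy_k&\text{for form \fQ},\\ 0&\text{for forms \fMax{} and \fMin}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:grow}
Let $z,w\in[0,1]^n$ satisfy $R(z)\ge z+\eta\vone$ and $w\ge tz$, where $\eta>0$ and
$0<t\le1$. Then applying $R$ to $w$ at least $1/(t\eta)$ times gives a vector $\ge z$.
In particular, if $r>\vzero$ then $r\ge z$.
\end{lemma}

\begin{proof}
By \eqref{eq:scale}, $R(w)\ge R(tz)\ge tR(z)\ge t(1+\eta)z$. So $T$ applications give
a vector $\ge\min(1,t(1+\eta)^T)\,z$, and $t(1+\eta)^T\ge t\eta T$. For the last claim
take $w=r$.
\end{proof}

\begin{lemma}\label{lem:exit}
Every non-empty set $U$ of variables contains a variable $i$ that is an anchor; or
has form \fL{} and a successor outside $U$; or has form \fMax{} and a successor
$j\notin U$ with $r_j=r_i$; or has form \fMin{} and both successors outside $U$.
\end{lemma}

\begin{proof}
Suppose not, and let $\theta=\max_{i\in U}r_i>0$. Choose $\theta'\in[0,\theta)$ so that
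no coordinate of $r$ lies strictly between $\theta'$ and $\theta$. Let
$w_i=\min(r_i,\theta')$ for $i\in U$, and $w_i=r_i$ otherwise. Then $R(w)\le R(r)=r$.

Moreover $R_i(w)\le\theta'$ for every $i\in U$. For form \fL, this holds because
$c_i=0$ and all successors are in $U$. For form \fMin, one successor is in $U$. For
form \fMax, each successor $j$ is in $U$ or has $r_j<r_i\le\theta$. So $w$ is a
supersolution, and $r\le w$ by \eqref{eq:tarski}. This fails at any $i\in U$ with
$r_i=\theta$.
\end{proof}

\begin{lemma}\label{lem:lower}
For rational $0<\epsilon\le1$, put $\delta=\epsilon/2$, $\kappa=\delta\rho^2/8$ and
$\gamma=\kappa\rho/2^{n+1}$. Given a rational $y\le\vone$ with
$r\le y\le r+\gamma\vone$, we can compute in P-time a deterministic policy $\sigma$
for Max and a vector $z\in[0,1]^n$ such that $z\ge r-\epsilon\vone$ and
$R_\sigma(z)\ge z+\gamma\vone$.
\end{lemma}

\begin{proof}
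Build a list by repeatedly appending an anchor, an \fL{} variable with a listed
successor, a \fMin{} variable with both successors listed, or a \fMax{} variable $i$
with a listed successor $j$ such that $y_j\ge y_i-\gamma$. In the last case let
$\sigma$ choose $j$. Since $r_j=r_i$ implies $y_j\ge y_i-\gamma$, Lemma
\ref{lem:exit}, applied to the unlisted variables, shows that all variables get
listed. Also $R_\sigma(y)\ge y-\gamma\vone$. This holds by construction at \fMax{}
variables, and elsewhere because $R(y)\ge r$.

Number the variables in list order, and put
\[
\pi_i=\prod_{l\le i}\frac1{2D_l},\qquad z_i=(1-\delta)y_i-\kappa(1-\pi_i).
\]
Then $0<\rho/2-\kappa\le z_i\le1$ and $z_i\ge r_i-\epsilon$. Note that
$\kappa\pi_i\ge\kappa\pi_n=2\gamma$.

Suppose $i$ is not an anchor. Every earlier $j$ has $\pi_j/D_i\ge2\pi_i$. Now
$(R_\sigma)_i$ is either the minimum of two earlier variables, or a linear form with
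total weight at most $1$ and weight at least $1/D_i$ on an earlier variable. In
either case
\[
(R_\sigma)_i(z)\;\ge\;(1-\delta)(R_\sigma)_i(y)-\kappa(1-2\pi_i)
\;\ge\;z_i-\gamma+\kappa\pi_i\;\ge\;z_i+\gamma .
\]

Suppose $i$ is an anchor. By \eqref{eq:scale}, $R_i((1-\delta)y)$ exceeds
$(1-\delta)R_i(y)$ by at least $\delta\rho^2/2=4\kappa$. Replacing $(1-\delta)y$ by $z$
lowers each coordinate by at most $\kappa$, and so lowers $R_i$ by at most $2\kappa$.
Hence $R_i(z)\ge(1-\delta)y_i-\gamma+2\kappa\ge z_i+\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strategies}]
(1) Take $u$ from Lemma \ref{lem:upper}, and let $\sigma$ always choose a successor
with the smaller value in $u$. Then $R_\sigma(u)=R(u)\le u$, so
$r\le r_\sigma\le u\le r+\epsilon\vone$.

(2) Compute $y$ by Theorem \ref{thm:main}, then $\sigma$ and $z$ by Lemma
\ref{lem:lower}, and $\tau$ by Proposition \ref{prop:zero}. Let $\upsilon$ follow $\tau$
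with probability $\gamma/2$ at each \fMax{} variable, and $\sigma$ otherwise. The list
of Proposition \ref{prop:zero} is still valid for $R_\upsilon$, so $r_\upsilon>\vzero$.
Also $R_\upsilon(z)\ge z+\frac\gamma2\vone$. By Lemma \ref{lem:grow},
$r_\upsilon\ge z\ge r-\epsilon\vone$.

For the deterministic strategy, use $\sigma$ at objects of depth less than
$T=\lceil1/(\rho\gamma)\rceil$ and $\tau$ at all others. The label is the depth, capped
at $T$, and has polynomially many bits. This strategy guarantees the vector obtained
by applying $R_\sigma$ to $r_\tau$ exactly $T$ times. Since $r_\tau\ge\rho z$, that
vector is $\ge z$ by Lemma \ref{lem:grow}.
\end{proof}

\section{P-time detection of $g^*_i=0$ for max-minPPSs and BSSGs}
\label{sec:one}

Proposition \ref{prop:zero} settles whether a reachability value is $0$. We now
settle whether it is $1$.

\begin{theorem}\label{thm:one}
For a max-minPPS or BSSG we can compute in P-time the set $W=\{i:r_i=1\}$, a
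deterministic strategy for Max that reaches the target almost surely from $W$, and a
deterministic policy for Min that guarantees a value below $1$ outside $W$.
\end{theorem}

\begin{proof}
Given a set $Z$, list as many of its members as possible, appending $i$ when it
meets the condition for its form:
\begin{itemize}
\item \fL: $R_i(\vone)=1$, all successors are in $Z$, and either $c_i>0$ or a successor
is listed;
\item \fQ: a successor is in $Z$;
\item \fMax: a successor is listed;
\item \fMin: both successors are listed.
\end{itemize}
Let $F(Z)\subseteq Z$ be the set that gets listed. The map $F$ is monotone, so
iterating it from the set of all variables yields its largest fixed set $Z$ within
$n$ rounds. We claim that $Z=W$.

Suppose that $U=W\setminus F(W)$ is non-empty, and take $i\in U$ from Lemma
\ref{lem:exit}. Since $R_i(r)=1$, all successors of $i$ are in $W$ if it has form \fL{}
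or \fMin, and at least one is if it has form \fQ. For form \fL{} also $R_i(\vone)=1$. In
each case of the lemma, therefore, $i$ could have been appended. So $F(W)=W$, and
$W\subseteq Z$.

Conversely, start from a type in $Z$ and label the first object a {\em queen}.
{\em Workers} follow $\tau$, and their children are workers. A queen of form \fMax{}
chooses a successor that is earlier in the list for $Z$. A queen of form \fQ{} passes
her label to one child with type in $Z$, and the other child is a worker. The child
of any other queen is a queen. Thus queens always have types in $Z$.

Let $\beta_i$ be the value of avoiding the target against this strategy, starting
from a queen of type $i\in Z$. By Theorem \ref{thm:values} these numbers satisfy the
Bellman equations of the labelled game, in which each worker has avoidance value at
most $1-\rho$. Suppose that $\theta=\max_i\beta_i>0$, and let $i$ be the first variable
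in the list with $\beta_i=\theta$. For form \fQ, $\beta_i\le(1-\rho)\theta<\theta$. For
form \fL, $\beta_i=\sum_j a_{ij}\beta_j<\theta$, because either $\sum_j a_{ij}<1$ or some
successor is earlier. For forms \fMax{} and \fMin, $\beta_i=\beta_j<\theta$ for some
earlier $j$. This contradiction shows that the strategy wins almost surely, and that
$Z\subseteq W$.

Finally, fix Min's choices one at a time, each time recomputing $W$ and keeping a
choice that leaves it unchanged. Such a choice always exists, because Min has an
optimal deterministic policy in the current game.
\end{proof}

\section{Approximating the value of a BSSG in TFNP}
\label{sec:tfnp}

\begin{theorem}
Approximating the GFP of a max-minPPS, or the reachability value of a BSSG, within
$\epsilon=2^{-d}$, with $d$ given in unary, is in TFNP.
\end{theorem}

\begin{proof}
Preprocess so that \eqref{eq:positive} holds. A witness is a pair of rational vectors
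$z,u\in[0,1]^n$ with $R(z)>z$, $R(u)\le u$ and $u-z\le\epsilon\vone$. These conditions
can be checked in P-time. By Lemma \ref{lem:grow} and \eqref{eq:tarski} they imply
$z\le r\le u$, so $u$ is within $\epsilon$ of $r$.

It remains to show that a witness of polynomial size exists. For $z$, apply Lemma
\ref{lem:lower} with accuracy $\epsilon/2$ and with $y$ a suitable upward rounding of
$r$, and note that $R\ge R_\sigma$. For $u$, fix an optimal deterministic policy
$\sigma'$ for Min. Then $R_{\sigma'}$ has least fixed point $r$ and no \fMin{} variables,
so Lemma \ref{lem:upper} gives a vector $u\le r+\frac\epsilon2\vone$ of polynomial size
with $R(u)\le R_{\sigma'}(u)\le u$.
\end{proof}

\end{document}
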